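\documentclass[10pt, reqno, a4paper]{amsart}

\usepackage{amsthm,amsmath,amsfonts}
\usepackage{a4wide}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof of consistency for SDEs with Rosenblatt noise]{A short proof of consistent estimation and singularity of laws for SDEs with Rosenblatt noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Coupek, K\v r\'i\v z, and Maslowski showed that the drift, the noise intensity, and the Hurst index of an SDE with additive Rosenblatt noise can be recovered from one trajectory on a bounded time interval. We give a short, self-contained proof for the same estimators and with the same almost sure rates. It rests on one covariance bound, which is read off from the cumulants of the Rosenblatt process. Singularity of the laws on the path space follows, and the argument also yields a joint estimator with a better rate.
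\end{abstract}

\maketitle

\section{Introduction}

The Rosenblatt process is the simplest non-Gaussian member of the family of Hermite processes. It is self-similar and long-range dependent, and it shares its covariance with the fractional Brownian motion (FBM); see \cite{Taq75,Tud08}. As driving noises, however, the two processes behave very differently. For an FBM, the Girsanov theorem of \cite{DU99} rules out consistent estimation of a drift on a bounded time interval. For the Rosenblatt process, \v Coupek, K\v r\'i\v z, and Maslowski \cite{CKM} discovered that such estimation is possible.

The reason is a theorem of Tudor and Viens \cite{TV09}: the fluctuation of the $2$-variation of the Rosenblatt process reproduces the process itself, so that the noise can be separated from the drift. Their proof splits the $2$-variation into components in the second and the fourth Wiener chaos and analyzes the kernels of each. The resulting $L^2$ estimates are quoted in \cite{CKM} and combined there with Young integration and with further limit theorems for subintervals and coarser meshes. Extensions of the theorem of Tudor and Viens to Hermite processes \cite{CTV11}, to Wiener integrals \cite{CK25}, and to rough generalized Hermite processes \cite{Ass26} also proceed chaos by chaos.

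In this paper, we prove the main results of \cite{CKM} directly from the definition of the noise. We consider the equation
\begin{equation}\label{SDE}
X(t)=X_0+\lambda\int_0^t f(X(s))\dd s+\sigma Z(t),\qquad t\in[0,1],
\end{equation}
in which
\begin{itemize}
\item $Z$ is a Rosenblatt process with Hurst index $H\in(1/2,1)$,
\item the parameters $\lambda\in\R$, $\sigma>0$, and $H$ are to be estimated from $X(i/N)$, $0\le i\le N$,
\item the initial value $X_0\in\R$ and the locally Lipschitz function $f:\R\to\R$ are given.
\end{itemize}
We only assume that $X$ is a continuous solution on $[0,1]$. The Lyapunov condition in \cite{CKM} serves to guarantee this.

The idea is as follows. Let $\zeta_i$ be the standardized increments of $Z$. To leading order, $\zeta_i^2$ correlates with distant increments and their squares in the same way as $c\zeta_i$ does, for an explicit constant $c$. The leading term therefore cancels in the covariances of $\zeta_i^2-1-c\zeta_i$, and to see this one only has to count the cycles on two, three, and four points. The average of these variables is the adjusted variation of \cite{TV09}, and the cyclic integrals that we use appear there as well. The simplification comes from making the adjustment in each summand: no chaos decomposition is needed and no limit of kernels has to be identified. We then replace the Young integral by a telescoping sum, and we obtain a single expansion that is uniform in the mesh and in the time interval. Each estimator is treated by substituting into this expansion.

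Section \ref{sec:prelim} recalls the standard facts that we use. The covariance bound is proved in section \ref{sec:RP} and the expansion at the beginning of section \ref{sec:SDE}. Theorems \ref{thm:noise}, \ref{thm:drift}, and \ref{thm:all} are then Theorem 3.2 (with Remark 4.2), Theorem 4.4, and Theorem 4.9 of \cite{CKM}, with a non-degeneracy condition that is implicit there made explicit; see Remark \ref{rem:nondeg}. Corollary \ref{cor:sing} contains the singularity result of \cite{CKM}. Finally, Theorem \ref{thm:three}, which is not needed for the rest, gives a faster joint estimator.

\section{Preliminaries}\label{sec:prelim}

For a function $x$ and an interval $J=[s,t]\subseteq[0,1]$, we write $x(J):=x(t)-x(s)$ and $|J|:=t-s$. Given a mesh $h\in(0,1]$, we call the intervals $[(i-1)h,ih]$, $1\le i\le 1/h$, \emph{cells}, and we denote the increment of $x$ over the $i$-th cell by $\Delta_ix$.

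Let $I_2$ be the double Wiener--It\^o integral with respect to a Wiener process on $[0,1]$ and let $g_u(x):=(u/x)^{H/2}(u-x)^{H/2-1}\mathbf{1}_{(0,u)}(x)$. The Rosenblatt process is
\[
Z(t):=I_2\left(C_H\int_0^t g_u\otimes g_u\dd u\right),\qquad C_H:=\frac{\sqrt{2H(2H-1)}}{2\mathrm{B}(1-H,H/2)}.
\]
The classical Beta integral for the kernel of the FBM (see \cite[Section 5.1.3]{Nua06}) reads
\begin{equation}\label{eq:beta}
2C_H\int_0^1g_u(x)g_v(x)\dd x=r(u-v)\quad (u\neq v),\qquad r(u):=\sqrt{2H(2H-1)}\,|u|^{H-1}.
\end{equation}

We need two general facts about multiple integrals. First, for a symmetric $A\in L^2([0,1]^2)$ and $p\ge2$, the $p$-th cumulant of $I_2(A)$ equals
\[
2^{p-1}(p-1)!\int_{[0,1]^p}A(x_1,x_2)A(x_2,x_3)\cdots A(x_p,x_1)\dd x;
\]
see \cite[Proposition 2.7.13]{NP12}. By polarization, Tonelli's theorem, and \eqref{eq:beta}, the joint cumulants of the increments of $Z$ are therefore
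\begin{equation}\label{eq:cum}
\kappa\big(Z(J_1),\dots,Z(J_p)\big)=\frac12\sum_{\pi}\int_{J_1\times\dots\times J_p}\prod_{l=1}^p r(u_l-u_{\pi(l)})\dd u,
\end{equation}
where $\pi$ runs over the $(p-1)!$ permutations of $\{1,\dots,p\}$ that consist of a single cycle. This description of the law of $Z$ goes back to \cite{Taq75}.

Second, if $G$ belongs to the sum of the Wiener chaoses of order at most four, and in particular if $G$ is a quadratic polynomial in the values of $Z$, then
\begin{equation}\label{eq:hyper}
\E|G|^p\le C_p(\E G^2)^{p/2},\qquad p\ge2;
\end{equation}
see \cite[Theorem 5.10]{Jan97}. Since $\E Z(J)^2=|J|^{2H}$ by \eqref{eq:cum} and $H>1/2$, Kolmogorov's criterion allows us to take $Z$ with $\frac12$-H\"older paths.

Throughout the paper, we set
\[
c=c(H):=2\int_0^1\!\!\int_0^1 r(u-v)\dd u\dd v=\frac{4\sqrt{2H(2H-1)}}{H(H+1)},\qquad \rho:=\min\left\{H-\tfrac12,\,1-H\right\}.
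\]
The constant $c$ is denoted by $4d(H)$ in \cite{CKM,TV09}.

\section{Squared increments of the Rosenblatt process}\label{sec:RP}

For a mesh $h$, define
\[
\zeta_i:=h^{-H}\Delta_iZ,\qquad \xi_i:=\zeta_i^2-1-c\,\zeta_i.
\]
The covariances of $\zeta_i$ decay with exponent $2H-2$. For the centered variables $\xi_i$, the exponent doubles.

\begin{Lemma}\label{lem:cov}
There is a constant $C$, depending only on $H$, such that $|\E\,\xi_i\xi_j|\le C(1+|i-j|)^{4H-4}$.
\end{Lemma}

\begin{proof}
By the substitution $u\mapsto hu$, the joint cumulants of the variables $\zeta_i$ are given by the right-hand side of \eqref{eq:cum} with the unit intervals $[i-1,i]$. In particular, $\E\xi_i^2$ depends only on $H$, so by the Cauchy--Schwarz inequality we may assume that $k:=|i-j|\ge2$.

Consider a cumulant in which each of $\zeta_i$ and $\zeta_j$ occurs once or twice. Call a factor $r(u-v)$ in \eqref{eq:cum} \emph{long} if $u$ and $v$ range over different intervals, and \emph{short} otherwise. A long factor equals $r(k)(1+O(1/k))$ uniformly, because $k-1\le|u-v|\le k+1$. The short factors involve disjoint pairs of variables and each of them integrates to $c/2$. Hence a cycle with two long factors and $n$ short ones contributes
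\[
(c/2)^nq+O(q/k),\qquad\text{where}\quad q:=\tfrac12r(k)^2=H(2H-1)k^{2H-2}.
\]
On two points there is one cycle, with $n=0$. On three points there are two, both with $n=1$. On four points there are six: four have $n=2$, and the other two have four long factors and contribute $O(q^2)$. Since $\zeta_i$ and $\zeta_j$ are centered, we obtain
\begin{align*}
\Cov(\zeta_i,\zeta_j)&=\kappa(\zeta_i,\zeta_j)=q+O(q/k),\\
\Cov(\zeta_i^2,\zeta_j)&=\kappa(\zeta_i,\zeta_i,\zeta_j)=cq+O(q/k),\\
\Cov(\zeta_i^2,\zeta_j^2)&=\kappa(\zeta_i,\zeta_i,\zeta_j,\zeta_j)+2\kappa(\zeta_i,\zeta_j)^2=c^2q+O(q/k+q^2),
\end{align*}
and the same with $i$ and $j$ interchanged. Consequently,
\[
\E\,\xi_i\xi_j=\Cov(\zeta_i^2-c\zeta_i,\zeta_j^2-c\zeta_j)=(c^2-2c^2+c^2)q+O(q/k+q^2)=O(k^{2H-3}+k^{4H-4}).
\]
It remains to note that $2H-3<4H-4$.
\end{proof}

From now on, the mesh is taken from the set $\M_N:=\{1/N,2/N,\dots,1\}$ of meshes available from the data. We write $A=\tO(b)$ if, almost surely, for every $\varepsilon>0$ there is a finite random $C$ such that
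\[
|A|\le CN^\varepsilon b
\]
holds for all large $N$, uniformly in all other indices on which $A$ and $b$ depend. Thus powers of $\log N$ can be ignored, and $A_N=\tO(N^{-a})$ means that $N^\alpha A_N\to0$ almost surely for every $\alpha<a$. We pass to almost sure bounds by means of \eqref{eq:hyper}, as in \cite{CKM}, but for all meshes and all partial sums at once.

\begin{Theorem}\label{thm:R}
Uniformly in $h\in\M_N$ and in integers $0\le m\le1/h$, we have
\[
R_{h,m}:=h^H\sum_{i=1}^m\xi_i=\tO(h^\rho).
\]
\end{Theorem}

\begin{proof}
For $1\le k\le1/h$, we have $h^{2H-1}k^{4H-3}\le\max\{h^{2H-1},h^{2-2H}\}=h^{2\rho}$. Lemma \ref{lem:cov} thus gives
\[
\E R_{h,m}^2\le Ch^{2H-1}\sum_{1\le k\le1/h}k^{4H-4}\le Ch^{2\rho}(1+\log N).
\]
There are at most $N^2$ pairs $(h,m)$ with $m\geq 1$. For $\varepsilon\in(0,1)$ and $p=4/\varepsilon$, inequality \eqref{eq:hyper} yields
\[
\E\sum_{N\ge1}\sum_{h,m}\left(\frac{|R_{h,m}|}{N^\varepsilon h^\rho}\right)^p\le C\sum_{N\ge1}N^{-2}(1+\log N)^{p/2}<\infty.
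\]
The terms of the series on the left are therefore almost surely bounded, simultaneously for all rational $\varepsilon\in(0,1)$.
\end{proof}

\section{SDEs with additive Rosenblatt noise}\label{sec:SDE}

Let $X$ solve \eqref{SDE}. The drift term $Y:=X-X_0-\sigma Z$ has Lipschitz paths, so $X$ and $f(X)$ have $\frac12$-H\"older paths. The rest of the argument is pathwise, and the constants in $O(\cdot)$ may depend on the path. In this section, $J$ denotes a closed subinterval of $[0,1]$ with $|J|\ge1/2$, and $\sum_J$ denotes summation over the cells contained in $J$. Define the $2$-variation and its normalized version by
\[
S_h(J):=\sum\nolimits_J(\Delta_iX)^2,\qquad Q_h(J):=\frac{S_h(J)}{\sigma^2h^{2H-1}|J|}.
\]
We omit $J$ if $J=[0,1]$.

\begin{Theorem}\label{thm:exp}
Fix $\eta\in(0,1)$. Uniformly in $J$ and in $h\in\M_N$ with $h\le N^{-\eta}$, both $Q_h(J)-1$ and $\log Q_h(J)$ are of the form
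\begin{equation}\label{eq:exp}
\frac{c\,h^{1-H}}{|J|}\Big(Z(J)+\tO(h^\rho)\Big).
\end{equation}
\end{Theorem}

\begin{proof}
We first remove the drift by the telescoping familiar from proofs of the chain rule. Let $F'=f$. By the mean value and intermediate value theorems, the $i$-th cell contains points $s_i$ and $s_i'$ such that $\Delta_iY=\lambda hf(X(s_i))$ and $\Delta_iF(X)=f(X(s_i'))\Delta_iX$. Both $f(X(s_i))-f(X(s_i'))$ and $\Delta_iX$ are $O(h^{1/2})$, so
\[
(\Delta_iX)^2-\sigma^2(\Delta_iZ)^2=2\Delta_iY\Delta_iX-(\Delta_iY)^2=2\lambda h\,\Delta_iF(X)+O(h^2).
\]
Summing gives $S_h(J)=\sigma^2\sum_J(\Delta_iZ)^2+O(h)$.

Next, the definition of $\xi_i$ says that $h^{1-2H}(\Delta_iZ)^2=h+ch^{1-H}\Delta_iZ+h\xi_i$. If $J'=[mh,nh]$ is the union of the cells contained in $J$, it follows that
\[
h^{H-1}|J|\big(Q_h(J)-1\big)=cZ(J')+(R_{h,n}-R_{h,m})+h^{H-1}\big(|J'|-|J|\big)+O(h^{1-H}).
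\]
Here $Z(J')=Z(J)+O(h^{1/2})$, the second term is $\tO(h^\rho)$ by Theorem \ref{thm:R}, and the third is $O(h^H)$. This proves the claim for $Q_h(J)-1$. Taking $\varepsilon=\eta\rho$ in the definition of $\tO$, we see that $Q_h(J)-1=O(h^{1-H})$. Hence $\log Q_h(J)=Q_h(J)-1+O(h^{2-2H})$, and the claim for the logarithm follows from $\rho\le1-H$.
\end{proof}

In what follows, an estimator is set to zero whenever its formula is meaningless. The proofs show that, on the events considered, this happens only for finitely many $N$.

\subsection{Estimating the noise parameters}

For even $N$, the estimators of $H$ and $\sigma$ from \cite{CKM} can be written as
\[
\hat H_N:=\frac12+\frac{1}{2\log2}\log\frac{S_{2/N}}{S_{1/N}},\qquad \hat\sigma_N:=\big(N^{2\hat H_N-1}S_{1/N}\big)^{1/2}.
\]
The parity of $N$ plays no role below.

\begin{Theorem}\label{thm:noise}
The estimators $\hat H_N$ and $\hat\sigma_N$ are strongly consistent, and
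\[
\begin{bmatrix}N^{1-H}(\hat H_N-H)\\[2pt] \frac{N^{1-H}}{\log N}(\hat\sigma_N-\sigma)\end{bmatrix}
\quad\xrightarrow[N\to\infty]{a.s.}\quad
\begin{bmatrix}1\\ \sigma\end{bmatrix}\frac{c\,(2^{1-H}-1)}{2\log2}\,Z(1).
\]
In particular, both $\hat H_N-H$ and $\hat\sigma_N-\sigma$ are $\tO(N^{H-1})$.
\end{Theorem}

\begin{proof}
Insert \eqref{eq:exp} into the identities
\[
\hat H_N-H=\frac{\log Q_{2/N}-\log Q_{1/N}}{2\log2},\qquad \log\frac{\hat\sigma_N}{\sigma}=(\hat H_N-H)\log N+\frac12\log Q_{1/N},
\]
and use $e^x-1=x+O(x^2)$ as $x\to0$.
\end{proof}

\subsection{Estimating the drift}

Set $D(J):=\int_Jf(X(s))\dd s$ and $D_h(J):=h\sum_Jf(X(ih))$. H\"older continuity of $f(X)$ gives $D_h(J)=D(J)+O(h^{1/2})$, so \eqref{SDE} implies
\begin{equation}\label{eq:lin}
X(J)-\sigma Z(J)=\lambda D(J)=\lambda D_h(J)+O(h^{1/2})
\end{equation}
uniformly in $J$. Let $J_1:=[0,1/2]$ and $J_2:=[1/2,1]$. Given statistics $T(J)$ that approximate $\sigma Z(J)$, the least-squares estimator of \cite{CKM} is
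\[
\Lambda_h(T):=\frac{\sum_{l=1}^2D_h(J_l)\big(X(J_l)-T(J_l)\big)}{\sum_{l=1}^2D_h(J_l)^2}.
\]
On the event $\Omega_0:=\{D(J_1)^2+D(J_2)^2>0\}$, the denominator has a positive limit as $h\to0$, and \eqref{eq:lin} yields
\begin{equation}\label{eq:LS}
\Lambda_h(T)-\lambda=O\Big(\max_{l=1,2}|T(J_l)-\sigma Z(J_l)|+h^{1/2}\Big).
\end{equation}

\begin{Remark}\label{rem:nondeg}
The proofs in \cite{CKM} invert $D(J_1)^2+D(J_2)^2$, denoted there by $\mathbb{Z}^T\cdot\mathbb{Z}$, and so they tacitly work on $\Omega_0$. Some such condition is necessary, as the example $f\equiv0$ shows. It holds surely if $f$ has no zeros. Corollary \ref{cor:sing} and Theorem \ref{thm:three} do not involve $\Omega_0$.
\end{Remark}

Suppose first that $H$ and $\sigma$ are known. The estimator of \cite{CKM} is then
\[
\hat\lambda_{1,N}:=\Lambda_{1/N}(\sigma W_N),\qquad W_N(J):=\frac{|J|N^{1-H}}{c}\big(Q_{1/N}(J)-1\big).
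\]

\begin{Theorem}\label{thm:drift}
Almost surely on $\Omega_0$, we have $N^\alpha|\hat\lambda_{1,N}-\lambda|\to0$ for every $\alpha<\rho$.
\end{Theorem}

\begin{proof}
Theorem \ref{thm:exp} gives $W_N(J)=Z(J)+\tO(N^{-\rho})$. Now apply \eqref{eq:LS}.
\end{proof}

\begin{Corollary}[Singularity of laws]\label{cor:sing}
Assume that $f$ does not vanish identically on any non-degenerate interval containing $X_0$. Then $f(X)\not\equiv0$ almost surely, and solutions to \eqref{SDE} with different triples $(\lambda,\sigma,H)$ have mutually singular laws on $C([0,1])$.
\end{Corollary}

\begin{proof}
Since $Q_{1/N}\to1$, the range of $X$ is almost surely a non-degenerate interval containing $X_0$, and so $f(X)\not\equiv0$. Theorem \ref{thm:noise} separates different pairs $(\sigma,H)$, so let this pair be fixed. Differentiating $D([0,t])$ for $t>1/2$ and $D([t,1])$ for $t<1/2$ shows that $D(J)\ne0$ for some $J$, which by continuity can be taken with rational endpoints. For the first such $J$ in a fixed enumeration, we have $\lambda=\lim_N\big(X(J)-\sigma W_N(J)\big)/D(J)$ almost surely. The right-hand side is a Borel function of the path whose definition does not involve $\lambda$.
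\end{proof}

For $f\equiv1$, the laws of $Z$ and of $t\mapsto\lambda t+Z(t)$, $\lambda\neq0$, are thus singular. This is the failure of the Girsanov theorem found in \cite[Remark 4.6]{CKM}.

\subsection{Estimating the three parameters jointly}

Let $H$ and $\sigma$ be unknown, and let $\hat Q_h(J)$ be $Q_h(J)$ with $(\hat H_N,\hat\sigma_N)$ in place of $(H,\sigma)$. For $\delta\in(0,1)$, the decelerated plug-in estimator of \cite{CKM} uses the mesh $h_N:=\lfloor N^{1-\delta}\rfloor/N$ and is given by
\[
\hat\lambda_N^\delta:=\Lambda_{h_N}\big(\hat\sigma_N\widehat W_{h_N}\big),\qquad \widehat W_h(J):=\frac{|J|\,h^{\hat H_N-1}}{c(\hat H_N)}\log\hat Q_h(J).
\]
(In \cite{CKM}, the formula for $\widehat W_h$ is displayed for $J=[0,1]$, and its analogue is used for $J_1$ and $J_2$.)

\begin{Theorem}\label{thm:all}
Let $\delta\in(0,1)$. Almost surely on $\Omega_0$, we have $(\hat\lambda_N^\delta,\hat\sigma_N,\hat H_N)\to(\lambda,\sigma,H)$ and
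\[
N^a|\hat\lambda_N^\delta-\lambda|\to0\qquad\text{for every}\quad a<\min\{\delta\rho,\,(1-\delta)(1-H)\}.
\]
In particular, this holds for
\[
\begin{cases}
\delta=2(1-H)\ \text{ and }\ a<2(1-H)(H-\frac12), &\quad H\in(\frac12,\frac34],\\[2pt]
\delta=\frac12\ \text{ and }\ a<\frac12(1-H), &\quad H\in(\frac34,1).
\end{cases}
\]
\end{Theorem}

\begin{proof}
Write $h=h_N$. The function $c(\cdot)$ is smooth and positive on $(1/2,1)$, and $|\log h|\le\log N$. Theorem \ref{thm:noise} therefore gives
\begin{equation}\label{eq:plug}
\log\hat Q_h(J)=\log Q_h(J)+\tO(N^{H-1}),\qquad
\frac{\hat\sigma_Nh^{\hat H_N-1}}{c(\hat H_N)}=\frac{\sigma h^{H-1}}{c}\big(1+\tO(N^{H-1})\big).
\end{equation}
Multiplying these relations and inserting \eqref{eq:exp}, we get
\[
\hat\sigma_N\widehat W_h(J)=\sigma Z(J)+\tO\big(h^\rho+(Nh)^{H-1}\big).
\]
Since $N^{\delta}h_N\to1$, the claim follows from \eqref{eq:LS}.
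\end{proof}

This completes the proof of the main results of \cite{CKM}. The coarser mesh was needed only to absorb the first error term in \eqref{eq:plug}. One can avoid this term altogether, in the spirit of Richardson extrapolation, by taking a second difference over three meshes. Let
\[
T_N(J):=\frac{\hat\sigma_N|J|N^{1-\hat H_N}}{c(\hat H_N)\,(2^{1-\hat H_N}-1)^2}\log\frac{S_{1/N}(J)\,S_{4/N}(J)}{S_{2/N}(J)^2},\qquad
\tilde\lambda_N:=\frac{X(J_N^*)-T_N(J_N^*)}{D_{1/N}(J_N^*)},
\]
where $J_N^*$ maximizes $|D_{1/N}(J)|$ among the intervals $J$ whose endpoints are observation times, with ties broken lexicographically. This estimator has no tuning parameter, and it attains the rate of Theorem \ref{thm:drift} without the knowledge of $H$ and $\sigma$.

\begin{Theorem}\label{thm:three}
Almost surely on the event $\{f(X)\not\equiv0\}$, we have $N^\alpha|\tilde\lambda_N-\lambda|\to0$ for every $\alpha<\rho$.
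\end{Theorem}

\begin{proof}
The quotient under the logarithm does not change if $S$ is replaced by $Q$. By \eqref{eq:exp}, its logarithm equals
\[
\frac{cN^{H-1}}{|J|}\Big((2^{1-H}-1)^2Z(J)+\tO(N^{-\rho})\Big).
\]
As in \eqref{eq:plug}, using $(\hat H_N,\hat\sigma_N)$ in the prefactor causes a relative error $\tO(N^{H-1})$. Hence $T_N(J)=\sigma Z(J)+\tO(N^{-\rho})$ uniformly in $J$. Moreover, $|D_{1/N}(J_N^*)|\to\sup_J|D(J)|$, and we saw in the proof of Corollary \ref{cor:sing} that this limit is positive if $f(X)\not\equiv0$. The claim follows from \eqref{eq:lin}.
\end{proof}

\begin{Remark}
The event in Theorem \ref{thm:three} has probability one under the assumption of Corollary \ref{cor:sing}, for instance for every non-zero polynomial $f$. Outside this event, the observed path solves \eqref{SDE} for every value of $\lambda$.
\end{Remark}

\end{document}
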